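\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\br{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\f{\mathfrak f}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\p{\mathfrak p}
\newcommand\s{\mathfrak s}
\newcommand\lie{\mathfrak l}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Span{\operatorname{Span}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ip{\la\cdot,\cdot\ra}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Geodesic orbit Ledger--Obata spaces]{On geodesic orbit Ledger--Obata spaces:\\ a proof by concurrent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

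\begin{abstract}
Nikolayevsky and Nikonorov proved that a Ledger--Obata space $F^m/\diag(F)$ is a geodesic orbit space exactly when it is naturally reductive, and listed the metrics with this property. We give one short, elementary proof of both results. An invariant metric determines $m$ lines in $\br^m$. The geodesic orbit condition makes these lines meet in pairs, so they pass through one point, and this point gives the naturally reductive complement. We also give a direct proof of their description of the isometry group and of the irreducible factors.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $M=G/H$ carry a $G$-invariant Riemannian metric $g$. Following Kowalski and Vanhecke \cite{KV}, one calls $M$ a \emph{geodesic orbit space} if its geodesics are orbits of one-parameter subgroups of $G$, and a \emph{geodesic orbit manifold} if they are orbits of one-parameter groups of isometries. A general reference is \cite{BN}.

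Write $\g$ and $\h$ for the Lie algebras of $G$ and $H$. An $\Ad(H)$-invariant complement $\p$ to $\h$, with an $\Ad(H)$-invariant inner product $(\cdot,\cdot)$ on it, \emph{generates} an invariant metric. A metric is \emph{naturally reductive} if it is generated by a pair such that $([X,Y]_\p,X)=0$ for all $X,Y\in\p$. Such a metric makes $G/H$ a geodesic orbit space, but the converse fails in general.

\smallskip

Throughout the paper, $F$ is a compact connected Lie group with simple Lie algebra $\f$, and $\ip$ is minus the Killing form of $\f$. We fix $m\ge2$ and take $G=F^m$ and $H=\diag(F)$, so that $M$ is a \emph{Ledger--Obata space} \cite{LO}. Elements of $\g$ are written as $X=(X_1,\dots,X_m)$ with $X_i\in\f$. Our main purpose is to give a simple proof of the following two theorems of Nikolayevsky and Nikonorov.

\begin{theorem}[{\cite[Theorem~1]{NN}}]\label{th:natred}
The naturally reductive metrics on $F^m/\diag(F)$ are precisely those generated by the following pairs $(\p,(\cdot,\cdot))$.
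\begin{enumerate}[label=\emph{(\alph*)}]
\item The ideal $\p=\{X\in\g \,|\, X_k=0\}$ for some $k$, with $(X,Y)=\sum_{i\ne k}\beta_i\la X_i,Y_i\ra$, where all $\beta_i>0$.
\item The orthogonal complement $\p$ to $\h$ for a form $Q(X,Y)=\sum_{i=1}^m\alpha_i\la X_i,Y_i\ra$, with $(\cdot,\cdot)=Q|_\p$. Here either all $\alpha_i$ are positive, or one of them is negative, the others are positive, and $\sum_i\alpha_i<0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{NN}}]\label{th:go}
An invariant metric makes $F^m/\diag(F)$ a geodesic orbit space if and only if it is naturally reductive.
\end{theorem}

The argument also gives an earlier result of Chen and Nikonorov, with no computation.

\begin{proposition}[{\cite[Proposition~3]{CN}}]\label{p:three}
All invariant metrics on $F^3/\diag(F)$ are naturally reductive.
\end{proposition}

In \cite{NN}, Theorem~\ref{th:natred} is deduced from Kostant's theorem on naturally reductive metrics \cite{Kos}. Theorem~\ref{th:go} is proved there by diagonalising the metric, constructing a ``super-adapted'' eigenbasis, and computing a linear geodesic graph in that basis, after which \cite[Proposition~2.10]{KV} applies. The paper \cite{CNN} treats all compact simply connected spaces with simple isotropy group, again by way of Kostant's theorem and geodesic graphs. A recent linearisation argument for geodesic graphs, stated for simple $G$, is \cite[Lemma~3.6]{CCYZ}. It rests on generic freeness of the isotropy action on the complement of each summand, which in our setting requires $m\ge4$.

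The proof below needs none of these tools. We describe the metric by a symmetric $m\times m$ matrix, as in \cite[Section~5.2]{NN}, and draw through the $i$-th standard basis vector the line in the direction of the $i$-th row. The key step is to eliminate the unknown element of $\h$ from the geodesic orbit condition by means of the Cartan $3$-form. What remains says that the lines meet in pairs. Two classical facts then show that they have a common point: pairwise intersecting lines are concurrent or coplanar, and three non-parallel coplanar forces in equilibrium act along concurrent lines. The list in Theorem~\ref{th:natred} is read off from that point.

\smallskip

We also reprove the remaining main results of \cite{NN}.

\begin{theorem}[{\cite[Theorem~3]{NN}}]\label{th:red}
With any invariant metric, $F^m/\diag(F)$ is a Riemannian product of irreducible Ledger--Obata spaces $F^{m_a}/\diag(F)$, $a=1,\dots,s$, where $m_a\ge2$ and $\sum_a(m_a-1)=m-1$. The factors are unique up to order. The connected isometry group is $\prod_aF^{m_a}$, acting factor by factor.
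\end{theorem}

The last assertion is understood modulo the kernel of the action. This kernel is finite, and consists of the diagonal copy of the centre of $F$ in each $F^{m_a}$.

\begin{corollary}[{\cite[Corollary~1]{NN}}]\label{c:gom}
A Ledger--Obata space is a geodesic orbit manifold if and only if all its irreducible factors $F^{m_a}/\diag(F)$ are naturally reductive.
\end{corollary}

The original proof of Theorem~\ref{th:red} relies on theorems of Ozeki \cite{Oz} and of Ochiai and Takahashi \cite{OT} about transitive actions on group manifolds. We replace them by a short calculation with Killing fields.

\smallskip

Section~\ref{s:pre} sets up the geodesic equation and the lines. Section~\ref{s:natred} identifies the metrics whose lines are concurrent, and Section~\ref{s:go} completes the proofs of Theorems~\ref{th:natred} and~\ref{th:go} and of Proposition~\ref{p:three}. Section~\ref{s:man}, on which these proofs do not depend, deals with Theorem~\ref{th:red} and Corollary~\ref{c:gom}. Results of \cite{NN} are numbered as in its arXiv version.

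\section{Preliminaries}
\label{s:pre}

\subsection{Geodesic orbit condition}

Let a compact Lie group $L$ act transitively by isometries on $(M,g)$. Fix a point $o\in M$ and an $\Ad(L)$-invariant inner product $\ip$ on the Lie algebra $\lie$ of $L$. For $X\in\lie$, let $X^*$ be the corresponding Killing field. Define a symmetric operator $C$ on $\lie$ by
\[
\la CX,Y\ra=g_o(X^*,Y^*).
\]
Its kernel is the isotropy algebra at $o$, and it commutes with the adjoint action of that algebra. We use the standard geodesic lemma (see \cite[Proposition~2.1]{KV} and \cite[Proposition~1]{AA}) in the following form.

\begin{lemma}\label{l:geod}
The curve $t\mapsto\exp(tX)o$ is a geodesic, possibly constant, if and only if $[X,CX]=0$.
\end{lemma}

\begin{proof}
The field $\nabla_{X^*}X^*=-\frac12\operatorname{grad}|X^*|^2$ is invariant under the flow of $X^*$. So the curve is a geodesic if and only if $o$ is a critical point of $|X^*|^2$. At the point $\exp(sY)o$ this function equals $\la CX_s,X_s\ra$, where $X_s=\Ad(\exp(-sY))X$. Its derivative at $s=0$ is $-2\la CX,[Y,X]\ra=-2\la [X,CX],Y\ra$.
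\end{proof}

In particular, suppose that $(\p,(\cdot,\cdot))$ is a naturally reductive pair and $X\in\p$. Then $\la CX,[Y,X]\ra$ vanishes for $Y\in\p$ by definition, and for $Y$ in the isotropy algebra by invariance. Hence $[X,CX]=0$, and $M$ is a geodesic orbit space.

\subsection{Invariant metrics on Ledger--Obata spaces}

We return to $M=F^m/\diag(F)$, with $o=eH$ and the inner product $\sum_i\la X_i,Y_i\ra$ on $\g$. Let $e_1,\dots,e_m$ be the standard basis of $\br^m$, and let $\one=(1,\dots,1)$. For $a\in\br^m$ and $X\in\g$, put
\[
a(X)=\sum\nolimits_ia_iX_i\in\f .
\]
Every invariant bilinear form on $\f$ is a multiple of $\ip$. Therefore the invariant metrics on $M$ are given by
\[
(X,Y):=g_o(X^*,Y^*)=\sum\nolimits_{i,j}T_{ij}\la X_i,Y_j\ra ,\qquad X,Y\in\g,
\]
where $T$ is any symmetric positive semidefinite matrix with kernel $\br\one$. Let $t_1,\dots,t_m$ be the rows of $T$. They lie in $\one^\perp$, and up to scale the only linear relation among them is $\sum_it_i=0$. Thus \emph{any $m-1$ rows are linearly independent}.

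For $L=G$ we have $(CX)_i=t_i(X)$. The elements of $\g$ giving the same tangent vector at $o$ as $X$ are $X-(Z,\dots,Z)$, $Z\in\f$. By Lemma~\ref{l:geod}, $M$ is a geodesic orbit space if and only if for every $X\in\g$ there is $Z\in\f$ such that
\begin{equation}\label{eq:go}
[X_i-Z,\,t_i(X)]=0,\qquad i=1,\dots,m.
\end{equation}
Finally, we attach to the metric the $m$ affine lines
\[
\ell_i=e_i+\br\,t_i\subset\br^m .
\]
The coordinates of any point on them add up to $1$.

\section{Naturally reductive metrics on Ledger--Obata spaces}
\label{s:natred}

We first explain the sign conditions in Theorem~\ref{th:natred}(b), by the inertia argument of \cite{NN}. Let $\alpha=(\alpha_1,\dots,\alpha_m)$ have nonzero entries and nonzero sum $S$. The $Q$-orthogonal complement to $\h$ is $\p=\{X\,|\,\alpha(X)=0\}=\alpha^\perp\otimes\f$, and $\g=\h\oplus\p$. The splitting $\br^m=\alpha^\perp\oplus\br\one$ is orthogonal for the form $\sum_i\alpha_ix_i^2$, whose value at $\one$ is $S$. So $Q|_\p$ is positive definite if and only if either $S>0$ and no $\alpha_i$ is negative, or $S<0$ and exactly one is. These are the conditions in (b).

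It follows that each pair in Theorem~\ref{th:natred} generates a Riemannian metric. This metric is naturally reductive. In case (a), the inner product is $\ad(\p)$-invariant. In case (b), $([X,Y]_\p,X)=Q([X,Y],X)=0$ for $X,Y\in\p$.

\begin{lemma}\label{l:point}
If the lines $\ell_1,\dots,\ell_m$ have a common point $c$, then the metric is generated by one of the pairs in Theorem~\ref{th:natred}, with $\p=\{X\,|\,c(X)=0\}$.
\end{lemma}

\begin{proof}
Whenever $e_i\ne c$, we have $t_i=\alpha_i(e_i-c)$ for some $\alpha_i\ne0$, so that $t_i(X)=\alpha_iX_i$ for $X\in\p$.

If $c=e_k$ for some $k$, then $\p=\{X\,|\,X_k=0\}$, and on $\p$ we get $(X,Y)=\sum_{i\ne k}\alpha_i\la X_i,Y_i\ra$. This is case (a), with $\beta_i=\alpha_i=T_{ii}>0$.

Otherwise all $\alpha_i$ are defined, and $(X,Y)=Q(X,Y)$ on $\p$. The relation $\sum_it_i=0$ gives $\alpha=Sc$. Hence $S\ne0$ and $\p$ is the $Q$-orthogonal complement to $\h$. As the metric is positive definite, this is case (b).
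\end{proof}

\section{Geodesic orbit metrics on Ledger--Obata spaces}
\label{s:go}

Theorems~\ref{th:natred} and~\ref{th:go} are both contained in the next statement.

\begin{theorem}\label{th:lines}
For an invariant metric on $F^m/\diag(F)$, the following are equivalent.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item The space is a geodesic orbit space.
\item For all $i\ne j$, the vectors $e_i-e_j$, $t_i$, $t_j$ are linearly dependent.
\item The lines $\ell_1,\dots,\ell_m$ have a common point.
\item The metric is generated by one of the pairs in Theorem~\ref{th:natred}.
\item The metric is naturally reductive.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The form $\omega(U,V,W)=\la[U,V],W\ra$ on $\f$ is alternating and nonzero. Take the inner product of the $i$-th equation in \eqref{eq:go} with $t_j(X)$, and of the $j$-th equation with $t_i(X)$, and add the results. The terms with $Z$ cancel, leaving
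\[
\omega\bigl(X_i-X_j,\;t_i(X),\;t_j(X)\bigr)=0\qquad\text{for all }X\in\g .
\]
If $e_i-e_j$, $t_i$, $t_j$ were independent, the three arguments would range over all triples of elements of $\f$, and $\omega$ would be zero.

\smallskip
$(2)\Rightarrow(3)$. If $m=2$, both lines pass through $e_1$ and $e_2$. Let $m\ge3$. Any two rows $t_i,t_j$ are then independent, so (2) says that $\ell_i$ and $\ell_j$ meet in exactly one point. Let $c$ be the common point of $\ell_1$ and $\ell_2$.

Suppose $m\ge4$. A line $\ell_k$ missing $c$ would meet $\ell_1$ and $\ell_2$ at two different points. This would give $t_k\in\Span(t_1,t_2)$, whereas any three rows are independent.

Suppose $m=3$. Since $T$ is symmetric and $\sum_it_i=0$, we have $\sum_i(e_i-c)\wedge t_i=0$. The first two terms vanish. So does the third, that is, $c\in\ell_3$.

\smallskip
The implication $(3)\Rightarrow(4)$ is Lemma~\ref{l:point}. We noted $(4)\Rightarrow(5)$ just before that lemma, and $(5)\Rightarrow(1)$ just after Lemma~\ref{l:geod}.
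\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
For $m=3$, the three vectors in (2) lie in the plane $\one^\perp$.
\end{proof}

The following two remarks are not used elsewhere.

\begin{remark}
Deleting the coordinates $i$ and $j$ identifies $\one^\perp/\br(e_i-e_j)$ with $\br^{m-2}$. So condition (2) is the explicit system $T_{ik}T_{jl}=T_{il}T_{jk}$, for all pairwise distinct $i,j,k,l$.
\end{remark}

\begin{remark}
One more equivalent condition is given in \cite[Theorem~4]{NN}. It asks for an orthonormal basis $b^1,\dots,b^{m-1}$ of $\one^\perp$ with $Tb^i=\gamma_ib^i$, and for numbers $a^i_j$ and $C_i$, such that
\begin{equation}\label{eq:super}
b^i\diamond b^j=a^j_ib^i+a^i_jb^j,\qquad (1-\gamma_i/\gamma_j)\,a^i_j=C_i\qquad(i\ne j),
\end{equation}
where $\diamond$ is the coordinatewise product. This is condition (3) written in an eigenbasis.

Indeed, given any orthonormal eigenbasis, parametrise the points $c$ with $c\cdot\one=1$ by $C_i=c\cdot b^i$. The vectors $e_k-c$ and $t_k$ have coordinates $b^i_k-C_i$ and $\gamma_ib^i_k$. So $c$ lies on all the lines if and only if
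\begin{equation}\label{eq:minors}
(\gamma_j-\gamma_i)\,b^i\diamond b^j=\gamma_jC_ib^j-\gamma_iC_jb^i\qquad(i\ne j).
\end{equation}
Clearly \eqref{eq:super} implies \eqref{eq:minors}. Conversely, \eqref{eq:minors} gives \eqref{eq:super} when $\gamma_i\ne\gamma_j$, and gives $C_i=C_j=0$ when $\gamma_i=\gamma_j$. It remains to choose a suitable basis in each multiple eigenspace, and such an eigenspace is orthogonal to $c$. By the formulas in the proof of Lemma~\ref{l:point}, if its eigenvalue is $\gamma$, it consists of all vectors in $\one^\perp$ supported on $\{k\,|\,e_k\ne c,\ \alpha_k=\gamma\}$. On this set of coordinates take the orthogonal vectors $(1,\dots,1,-r,0,\dots,0)$, with $r$ ones, and normalise them. The product of any two is a multiple of one of them.
\end{remark}

\section{Geodesic orbit Ledger--Obata manifolds}
\label{s:man}

\subsection{Killing fields}

Let $L$ be the full isometry group of $M$, which is compact. Its Lie algebra $\lie$ contains $\g$, because $\h$ contains no nonzero ideal of $\g$. Denote by $\f_i$ the $i$-th summand of $\g$, and by $U^i\in\f_i$ the copy of $U\in\f$. Let $\lie_k$ be the centraliser in $\lie$ of the ideal $\bigoplus_{j\ne k}\f_j$. Note that $\f_k\subset\lie_k$.

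We use the known fact that the pairs generating $\f$ as a Lie algebra are dense in $\f\times\f$ (see \cite{Kur}). Indeed, generation is a Zariski open condition. It holds in $\f\otimes\mathbb C$ for a Cartan element on which the roots take distinct values, together with a sum of nonzero root vectors, one for each root.

The first identity in the next proof expresses that the field $(U^i)^*$ has constant length. Such fields are used to study isometry algebras in \cite{Nik}. The polarisation step is the usual one for commuting maps on Lie algebras, as in \cite{BZ}.

\begin{lemma}\label{l:killing}
$\lie=\lie_1+\dots+\lie_m$.
\end{lemma}

\begin{proof}
Let $C$ now be the operator of Lemma~\ref{l:geod} for the group $L$. If all components of $X\in\g$ are multiples of one $U\in\f$, then \eqref{eq:go} holds with $Z=0$. So $\exp(tX)o$ is a geodesic, and $[X,CX]=0$ in $\lie$. Taking $X=U^i$ and $X=U^i+U^l$, we get
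\[
[U^i,CU^i]=0,\qquad [U^i,CU^l]+[U^l,CU^i]=0 .
\]
Apply $\ad U^i$ to the second identity. As $U^i$ and $U^l$ commute, the first identity gives $(\ad U^i)^2CU^l=0$. Since $\ad U^i$ is skew-symmetric,
\begin{equation}\label{eq:comm}
[U^i,CU^l]=0\qquad\text{for all } i,l\text{ and all }U\in\f .
\end{equation}

Fix $l$, and polarise \eqref{eq:comm}. For $U,V\in\f$ we obtain
\[
w_i:=[U^i,CV^l]=-[V^i,CU^l].
\]
Let $j\ne i$. By \eqref{eq:comm}, the first expression for $w_i$ commutes with $V^j$, and the second commutes with $U^j$. Hence $w_i$ commutes with $\f_j$ if $U$ and $V$ generate $\f$, and by continuity it does so for all $U,V$. Thus $w_i\in\lie_i$.

Put $\s=\sum_i\lie_i$. The operator $C$ commutes with $\ad(\h)$, so
\[
C\bigl([U,V]^l\bigr)=\Bigl[\sum\nolimits_iU^i,\;CV^l\Bigr]=\sum\nolimits_iw_i\in\s .
\]
Since $[\f,\f]=\f$, it follows that $C\g\subset\s$. If $Y\in\lie$ is orthogonal to $\s$, then $g_o(X^*,Y^*)=\la CX,Y\ra=0$ for all $X\in\g$, so $Y^*$ vanishes at $o$. But $\s^\perp$ is $\Ad(G)$-invariant and $G$ is transitive. Therefore $Y^*$ vanishes everywhere, and $\s^\perp=0$.
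\end{proof}

\subsection{Reducibility of Ledger--Obata spaces}

Let $\Gamma$ be the graph on $\{1,\dots,m\}$ in which $i\ne j$ are adjacent when $T_{ij}\ne0$. Call $k$ a \emph{cut vertex} if removing it leaves a disconnected graph. The following test plays the role of the criterion by pairs of partitions in \cite[Section~5.2]{NN}.

\begin{proposition}\label{p:cut}
If $\Gamma$ has a cut vertex, then $M$ is a Riemannian product of Ledger--Obata spaces $F^{m'}/\diag(F)$ and $F^{m''}/\diag(F)$, where $m',m''\ge2$ and $m'+m''=m+1$. Otherwise $\lie=\g$, and the universal cover of $M$ is irreducible.
\end{proposition}

\begin{proof}
For each $k$, the subgroup $\{x\in G\,|\,x_k=e\}\cong F^{m-1}$ acts simply transitively on $M$. So $M$ is this group, with the left-invariant metric given by the positive definite matrix $(T_{ij})_{i,j\ne k}$. Conversely, any positive definite matrix defines a Ledger--Obata metric in this way: add a row and a column that make all row sums zero. If $k$ is a cut vertex, then $(T_{ij})_{i,j\ne k}$ is block diagonal after reordering, and the first assertion follows.

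Suppose there is no cut vertex. In the above model of $M$, an element of $\lie_k$ is a left-invariant Killing field. It is therefore given by some $Y\in\bigoplus_{j\ne k}\f_j$ such that $\ad Y$ is skew-symmetric on this ideal for $(\cdot,\cdot)$. For $i,j\ne k$ and $U,V\in\f$ this means that
\[
0=([Y,U^i],V^j)+(U^i,[Y,V^j])=T_{ij}\la[Y_i-Y_j,U],V\ra .
\]
So $Y_i=Y_j$ whenever $i$ and $j$ are adjacent. As $k$ is not a cut vertex, all $Y_i$ with $i\ne k$ are equal. Hence $\dim\lie_k\le\dim\f$, so $\lie_k=\f_k$, and Lemma~\ref{l:killing} gives $\lie=\g$.

Replacing $F$ by its universal cover replaces $M$ by its universal cover and does not change $T$. So assume that $M$ is simply connected. The connected isometry group of a complete simply connected manifold is the product of those of its de Rham factors \cite[Chapter~VI, Theorem~3.5]{KN}. Each factor thus contributes a nonzero ideal of $\lie=\g$, and $\h$ is the sum of its intersections with these ideals. Since $\h$ meets every proper ideal of $\g$ trivially, there is only one factor.
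\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
Split at cut vertices as long as possible. This gives $M=\prod_aM_a$, where $M_a=F^{m_a}/\diag(F)$, $\sum_a(m_a-1)=m-1$, and the graph of each $M_a$ has no cut vertex. By Proposition~\ref{p:cut}, the universal covers of the $M_a$ are the de Rham factors of the universal cover of $M$, and the isometry algebra of the latter is $\bigoplus_a\f^{m_a}$. Killing fields on $M$ lift to the universal cover. Hence $\prod_aF^{m_a}$ maps onto the connected isometry group of $M$.

In any decomposition of $M$ into irreducible Ledger--Obata spaces, no factor has a cut vertex. So the factors through a given point are the leaves of the de Rham foliations, and these are unique up to order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gom}]
A geodesic of $\prod_aM_a$ is a tuple of geodesics of the factors, and a one-parameter subgroup of $\prod_aF^{m_a}$ is a tuple of one-parameter subgroups. By Theorem~\ref{th:red}, $M$ is therefore a geodesic orbit manifold if and only if each $F^{m_a}/\diag(F)$ is a geodesic orbit space. Now apply Theorem~\ref{th:go}.
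\end{proof}

\end{document}
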